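\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TW}{\mathrm{TW}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[From the directed landscape to the stationary horizon]{Convergence to the directed landscape implies\\ convergence to the stationary horizon}
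\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Busani, Sepp\"al\"ainen and Sorensen proved that the multi-type invariant measures of a last-passage model converge to the stationary horizon (SH), in finite-dimensional distributions, provided that the model converges to the directed landscape, its one-type invariant measures converge to Brownian motion, and its exit points are tight. We show that for lattice last-passage percolation with nonnegative i.i.d.\ weights the first assumption suffices. Convergence to the Airy sheet around a single direction forces the shape function to be curved in that direction and forces the SH limit. If the Airy process limit also holds uniformly over nearby directions, then the entire Busemann process converges to the SH in the Skorokhod space $D(\R,C(\R))$. The proofs use no description of the invariant measures, not even of their marginals. As an unconditional application, we obtain Skorokhod convergence for geometric and Poisson last-passage percolation, the Poisson lines model and the Sepp\"al\"ainen--Johansson model.
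\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Last-passage percolation and its universal limits}
In planar last-passage percolation (LPP), the passage time between two points is the largest amount of random weight that an up-right path between them can collect. These models are expected to lie in the Kardar--Parisi--Zhang (KPZ) universality class. After time $N$, passage times should fluctuate on the scale $N^{1/3}$ and decorrelate over distances of order $N^{2/3}$. The conjectured limit of the growing interface is the \emph{KPZ fixed point} \cite{MQR21}. The conjectured limit of the passage times is the \emph{directed landscape} (DL) \cite{DOV22}, whose restriction to a unit time interval is the \emph{Airy sheet}. Dauvergne and Vir\'ag \cite{DV21} proved convergence to the DL for six solvable models: exponential, geometric, Poisson and Brownian LPP, the Poisson lines model, and the Sepp\"al\"ainen--Johansson (SJ) model.

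\subsection{Limits to the stationary horizon}
An LPP model has a family of stationary interfaces, indexed by their slope. When several of them evolve in a common environment, their joint stationary law is called a \emph{multi-type invariant measure}. The Busemann process couples all slopes at once. Busani \cite{Bus21} found the scaling limit of this process for exponential LPP and named it the \emph{stationary horizon} (SH). The same process appeared in Brownian LPP in \cite{SS23}. The SH is a random element $G=(G_\mu)_{\mu\in\R}$ of $D(\R,C(\R))$, and it is the unique multi-type invariant measure of the KPZ fixed point with the corresponding slopes \cite{BSS24}.

The work closest to ours is that of Busani, Sepp\"al\"ainen and Sorensen \cite{BSS23}. Their Theorem 2.3 says that jointly invariant profiles converge to $(G_{\mu_1},\dots,G_{\mu_k})$ under three further assumptions:
\begin{enumerate}[label=(\alph*)]
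\item the passage times converge to the DL;
\item each profile separately converges to a Brownian motion with drift;
\item the exit points from each profile are tight on the scale $N^{2/3}$.
\end{enumerate}
For the six models above they derive (b) and (c) from the product form of the one-type invariant measures. Finite-dimensional convergence to the SH is also known for the KPZ equation \cite{GRSS23} and for ASEP and the stochastic six-vertex model \cite{ACH24}. A half-space version of the SH is constructed in \cite{DZ26}.

Convergence in $D(\R,C(\R))$ says more. On a bounded spatial interval, $\mu\mapsto G_\mu$ is a step function, and Skorokhod convergence requires each of its jumps to come from a single jump in the prelimit. This was proved for exponential LPP \cite{Bus21} and for the TASEP speed process \cite{BSS22}, both times from explicit queuing descriptions of the joint law.

\subsection{Main results}
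Our first result removes assumptions (b) and (c), and then strengthens the topology. We state it informally here and precisely in Section \ref{sec:iid}.

\begin{theorem}\label{thm:intro1}
Consider LPP on $\Z^2$ with nonnegative i.i.d.\ weights. Suppose that the passage times, scaled around one direction $\rho$, converge to the Airy sheet.
\begin{enumerate}[label={\rm(\roman*)}]
\item The shape function has a second-order expansion at $\rho$, with the nonzero curvature that the scaling constants predict.
\item The Busemann functions, and more generally all jointly invariant measures with slopes in the scaling window, converge to the SH in finite-dimensional distributions.
\item Suppose also that the passage times with one endpoint fixed converge to the parabolic Airy process, uniformly over directions near $\rho$. Then the Busemann process converges to the SH in $D(\R,C(\R))$.
\end{enumerate}
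\end{theorem}

We assume nothing about the moments of the weights or the rate of convergence. Like the criterion of \cite{BSS23}, the theorem takes the bulk limit as its hypothesis. It is derived from two general criteria, Theorems \ref{thm:fdd} and \ref{thm:J1}, which also cover models in continuous space. These give the following unconditional strengthening of \cite[Theorem 1.1]{BSS23}, stated precisely as Theorem \ref{thm:solv}.

\begin{theorem}\label{thm:intro2}
In each of the six solvable models, and around every direction in which the shape function is curved, the process of jointly invariant profiles converges to the SH in $D(\R,C(\R))$.
\end{theorem}

To our knowledge this is new for geometric and Poisson LPP, the Poisson lines model and the SJ model. We now describe the four parts of the argument and their precedents.

\smallskip
(1) \emph{Moments and curvature.} Superadditivity and independence upgrade tightness of the passage times to uniform moment bounds. Ganguly and Hegde \cite{GH20} used superadditivity to improve tail bounds, starting from stretched exponential tails and a curvature assumption. We start from tightness alone. Curvature then follows by coarse-graining, with the counting method of greedy lattice animals \cite{CGGK93,Mar02} and a maximal inequality of the type used in \cite{DV21}.

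\smallskip
(2) \emph{Finite-dimensional limits.} An increment of a stationary interface dominates the corresponding passage time. Near the characteristic direction the two have almost the same mean. This bounds the fluctuations of the interface in $L^1$. The usual comparison of increments (see for example \cite{CP15}) then shows that a distant exit point would make the interface too steep. The limit is identified as in \cite{BSS23}, through the uniqueness theorem of \cite{BSS24}.

\smallskip
(3) \emph{Coalescence.} We show that an interval of length $n^{2/3}$ has on average $O(1)$ distinct exit points in a given interval of that length, $n$ time steps earlier. Bounds of this type are known for exponential LPP \cite{BSS19,BHS18}, where they rest on integrable tail estimates. Ours comes from a contraction between the scales $n/2$ and $n$, and needs only qualitative convergence.

\smallskip
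(4) \emph{Separation of jumps.} Three ordered interfaces have two monotone differences. Together these trace a curve in the plane, and the curve moves in one direction as time passes. When geodesics coalesce, two nearby jumps of the Busemann process make the curve sweep out a definite area. The total area available is cubic in the difference of the slopes. This count is an analogue of the interaction estimates for scalar conservation laws; see \cite{GP13}.

\smallskip
We do not know whether the additional hypothesis in Theorem \ref{thm:intro1}(iii) can be dropped. It enters because telling two very close slopes apart requires times much longer than $N$. On those time scales their characteristic directions lie outside the scaling window of $\rho$.

\subsection{Notation and conventions}
\begin{enumerate}
\item We write $x^\pm=\max(\pm x,0)$, $\deq$ for equality in law, and $\Rightarrow$ for convergence in law.
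\item $\TW$ is a GUE Tracy--Widom random variable. Both of its tails decay faster than exponentially.
\item For random functions on $\R$ or $\R^2$ with a continuous limit, $\Rightarrow$ refers to uniform convergence on compact sets. The space $D(\R,C(\R))$ carries the Skorokhod $J_1$ topology.
\item Real arguments of a function defined on $\Z$ are rounded down.
\item The positive constants $c$ and $C$ may change from line to line.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:general} sets up the class of models and proves the two general criteria. Section \ref{sec:models} applies them to i.i.d.\ weights and to the solvable models. The estimates needed for Skorokhod convergence are proved in Section \ref{sec:details}, and the moment bounds in Appendix \ref{sec:moments}.

\section{The framework and the general limit theorems}\label{sec:general}

\subsection{The limiting objects}
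Let $\Ll$ be the DL, put $\Ll_t(x,y)=\Ll(x,0;y,t)$, and let $\Ss=\Ll_1$ be the Airy sheet. We use the following facts from \cite{DOV22}. As processes, $\Ll_t(x,y)\deq t^{1/3}\Ss(xt^{-2/3},yt^{-2/3})$. For fixed $x$ and $y$, $\Ss(x,y)\deq\TW-(x-y)^2$. The supremum of $|\Ss|$ over a compact set is integrable. Both $\Ss(0,\cdot)$ and $\Ss(\cdot,0)$ are parabolic Airy processes. By \cite{CH14}, the increments of a parabolic Airy process on a compact interval have a law that is absolutely continuous with respect to Brownian motion of diffusivity $\sqrt2$.

We identify limits with the following case of the uniqueness theorem for the SH.

\begin{theorem}[{\cite[Theorem 2.1]{BSS24}}]\label{thm:unique}
Let $\mu_1<\dots<\mu_k$. Let $F_1,\dots,F_k$ be random continuous functions, jointly independent of $\Ll$, such that $F_i(x)/x\to2\mu_i$ almost surely as $|x|\to\infty$. Put $\wt h_{i,t}(y)=\sup_x\{F_i(x)+\Ll_t(x,y)\}$. If $\{\wt h_{i,t}-\wt h_{i,t}(0)\}_{i\le k}\deq\{F_i\}_{i\le k}$ for every $t>0$, then $(F_1,\dots,F_k)\deq(G_{\mu_1},\dots,G_{\mu_k})$.
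\end{theorem}

\subsection{Last-passage models and invariant profiles}
Space is $A=\Z$ or $A=\R$, and time is $\Z$. A model in continuous time is observed at integer times. A \emph{last-passage model} is a random function $d(x,s;y,t)$ of $x,y\in A$ and integers $s<t$. It equals $-\infty$ when $x>y$, lies in $[0,\infty)$ when $x\le y$, and has the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The law of $d$ is invariant under translations by $A\times\Z$. The functions $d(\cdot,t;\cdot,t+1)$, $t\in\Z$, are independent. For $s<t<u$ we have $d(x,s;y,u)=\max_z\{d(x,s;z,t)+d(z,t;y,u)\}$.
\item\label{M2} The function $d$ is nonincreasing in $x$ and nondecreasing in $y$. For $x\le x'\le y\le y'$,
\begin{equation}\label{quad}
d(x,s;y,t)+d(x',s;y',t)\ge d(x,s;y',t)+d(x',s;y,t).
\end{equation}
\item\label{M3} If $A=\R$, then on $\{x\le y\}$ the function $d$ is integer-valued and right-continuous in each spatial variable.
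\end{enumerate}
By superadditivity and monotonicity, the \emph{shape function} $g(\xi)=\lim_n n^{-1}d(0,0;\xi n,n)$ exists in probability for $\xi>0$. It is concave and nondecreasing, and $\E\, d(0,0;y,n)\le ng(y/n)$. It is finite everywhere once it is finite at one point, as it is under the hypotheses below. Define
\[
\Lambda(m)=\sup_{\xi>0}\{g(\xi)-m\xi\}.
\]

A \emph{profile} is a nondecreasing function $f:A\to\R$ with $f(0)=0$. When $A=\R$ we require it to be integer-valued and right-continuous. Its evolution is given by $h(\cdot,0)=f$ and
\[
h(y,t)=\sup_x\{f(x)+d(x,0;y,t)\},\qquad t\ge1.
\]
A random vector of profiles $(f_1,\dots,f_k)$, independent of $d$, is \emph{jointly invariant} if these suprema are almost surely attained at leftmost points and
\[
\{h_i(x+\cdot,t)-h_i(x,t)\}_{i\le k}\deq\{f_i\}_{i\le k}\qquad\text{for all }x\in A,\ t\ge0.
\]
The increments of the $h_i$ and the environment are then jointly stationary in space and time. The \emph{exit point} $Z(y;s,t)$ is the leftmost maximizer of $x\mapsto h(x,s)+d(x,s;y,t)$, and $Z(y,t)=Z(y;0,t)$. A profile has \emph{slope} $m$ if $f(x)/x\to m$ almost surely as $|x|\to\infty$.

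By \eqref{quad}, leftmost maximizers are nondecreasing in $y$. They also move weakly to the right when a nondecreasing function is added to $f$. For $z\le y\le y'$ we have the comparison
\begin{equation}\label{comp}
\begin{aligned}
Z(y,t)\ge z&\quad\Longrightarrow\quad h(y',t)-h(y,t)\ge d(z,0;y',t)-d(z,0;y,t),\\
Z(y',t)\le z&\quad\Longrightarrow\quad h(y',t)-h(y,t)\le d(z,0;y',t)-d(z,0;y,t).
\end{aligned}
\end{equation}
To see this, use the exit point of one endpoint as a competitor for the other, and then apply \eqref{quad}.

\begin{lemma}\label{lem:mean}
Suppose $g$ is finite, and let $f$ be an invariant profile with slope $m$. Let $0<\xi_1<\xi_2$, and put $\sigma=(g(\xi_2)-g(\xi_1))/(\xi_2-\xi_1)$. If $m<\sigma$, then $\Pp(Z(0,t)\ge-\xi_1t)\to0$ as $t\to\infty$. If $m>\sigma$, then $\Pp(Z(0,t)\le-\xi_2t)\to0$, and
\begin{equation}\label{mean}
\E\, h(y,t)=my+t\Lambda(m)\qquad\text{for all }y\in A,\ t\ge0.
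\end{equation}
\end{lemma}

\begin{proof}
Let $m>\sigma$. Use the second line of \eqref{comp} with $z=-\xi_2t$, $y=(\xi_1-\xi_2)t$ and $y'=0$. After division by $(\xi_2-\xi_1)t$, the two sides of the inequality converge in probability to $m$ and $\sigma$. Hence $\Pp(Z(0,t)\le-\xi_2t)\to0$. For $m<\sigma$, use the first line with $z=-\xi_1t$, $y=0$ and $y'=(\xi_2-\xi_1)t$.

Return to $m>\sigma$. With probability tending to one, $h(0,t)$ is a maximum over $[-\xi_2t,0]$. Divide this interval into a large fixed number of equal pieces, and use the monotonicity of $f$ and $d$ on each piece. This gives
\[
h(0,t)/t\to\sup_{0<\xi\le\xi_2}\{g(\xi)-m\xi\}=\Lambda(m)\quad\text{in probability.}
\]
The increments of $f$ and of $t\mapsto h(0,t)$ are stationary and nonnegative. By the ergodic theorem, their means per unit length are therefore $m$ and $\Lambda(m)$.
\end{proof}

Given a direction $\xi>0$ and constants $\alpha,\beta\in\R$ and $\chi,\tau>0$ attached to it, set
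\[
\wh d_\xi(x,s;y,t)=d(x,s;y,t)-\alpha(t-s)-\beta\bigl(y-x-\xi(t-s)\bigr),\qquad
\Ss_n^\xi(x,y)=\frac{\wh d_\xi(x\tau n^{2/3},0;\xi n+y\tau n^{2/3},n)}{\chi n^{1/3}}.
\]
The function $\wh d_\xi$ is again superadditive and satisfies \eqref{quad}. Fix a direction $\rho>0$ and its constants. We refer to three hypotheses.
\begin{enumerate}
\item[(S)] (Sheet limit) $\Ss_n^\rho\Rightarrow\Ss$.
\item[(C)] (Curvature) $g(\rho+v)=\alpha+\beta v-\chi\tau^{-2}v^2+o(v^2)$ as $v\to0$.
\item[(U)] (Uniform Airy limit) The four constants extend to continuous functions of the direction, with $\chi,\tau>0$, on a compact interval $K\subset(0,\infty)$ that has $\rho$ in its interior. For every sequence $\xi_n\in K$, each of $\Ss_n^{\xi_n}(0,\cdot)$ and $\Ss_n^{\xi_n}(\cdot,0)$ converges in law to the parabolic Airy process.
\end{enumerate}
Hypothesis (S) is the case of one time interval in the bulk assumption of \cite[Theorem 2.3]{BSS23}. We will see that (C) follows from (U) in every model, and from (S) for i.i.d.\ lattice weights. The next proposition is proved in Appendix \ref{sec:moments}.

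\begin{proposition}\label{prop:mom}
Assume {\rm(U)}, or assume {\rm(S)} and put $K=\{\rho\}$. For each $M\ge1$ there are $C$ and $n_0$ such that, for $\xi\in K$, $n\ge n_0$ and $s>0$,
\begin{gather}
\sup_{|y-\xi n|\le Mn^{2/3}}\E\bigl[(\wh d_\xi(0,0;y,n)^-)^4\bigr]\le Cn^{4/3},\label{lower}\\
\Pp\Bigl(\sup_{|x|,\,|y-\xi n|\le Mn^{2/3}}\wh d_\xi(x,0;y,n)>sn^{1/3}\Bigr)\le Cs^{-3}.\label{upper}
\end{gather}
\end{proposition}

\subsection{Criterion for finite-dimensional convergence}
For a profile $f$, let $\bar f$ be the linear interpolation of its values on $\Z$. Using the constants of the direction $\rho$, define
\[
\iota_Nf(x)=\frac{\bar f(x\tau N^{2/3})-\beta\tau N^{2/3}x}{\chi N^{1/3}},\qquad\beta_N(\mu)=\beta+\frac{2\mu\chi}{\tau}N^{-1/3}.
\]

\begin{theorem}\label{thm:fdd}
Let $d$ be a last-passage model that satisfies {\rm(S)} and {\rm(C)}, and let $\mu_1<\dots<\mu_k$. For each $N$, let $(f_1^N,\dots,f_k^N)$ be jointly invariant, where $f_i^N$ has slope $\beta_N(\mu_i)+o(N^{-1/3})$. Then
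\[
(\iota_Nf_1^N,\dots,\iota_Nf_k^N)\Rightarrow(G_{\mu_1},\dots,G_{\mu_k})\qquad\text{in }C(\R,\R^k).
\]
\end{theorem}

\begin{proof}
We first bound the profiles in $L^1$. This localizes the exit points, which in turn gives tightness of the profiles and invariance of their subsequential limits. The last step checks the slope condition of Theorem \ref{thm:unique}. All estimates concern one type at a time, so we drop the index $i$.

For $t>0$ and $n=\lfloor tN\rfloor$, put
\begin{gather*}
F_N(x)=\frac{f^N(x\tau N^{2/3})-\beta\tau N^{2/3}x}{\chi N^{1/3}},\\
\Ll_{N,t}(x,y)=\frac{d(x\tau N^{2/3},0;\lfloor\rho n\rfloor+y\tau N^{2/3},n)-\alpha n-\beta\tau N^{2/3}(y-x)}{\chi N^{1/3}},
\end{gather*}
and $h_{N,t}(y)=\sup_x\{F_N(x)+\Ll_{N,t}(x,y)\}$. Let $Z_{N,t}(y)$ be the corresponding exit point, divided by $\tau N^{2/3}$. By (S) and scaling, $\Ll_{N,t}\Rightarrow\Ll_t$. By invariance, jointly over the $k$ types,
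\begin{equation}\label{inv}
h_{N,t}-h_{N,t}(0)\deq F_N.
\end{equation}

\emph{Step 1: the $L^1$ bound.} By (C) and concavity, as $m\to\beta$,
\[
m\rho+\Lambda(m)=\sup_v\{g(\rho+v)-mv\}=\alpha+\frac{\tau^2}{4\chi}(m-\beta)^2(1+o(1)).
\]
Moreover, every $m$ near $\beta$ exceeds the slope of some chord of $g$. Thus \eqref{mean} gives $\E F_N(x)\to2\mu x$ and $\E h_{N,t}(y)\to2\mu y+\mu^2t$. It follows that
\[
X_N=h_{N,t}(y)-F_N(x)-2\mu(y-x)-\mu^2t
\]
has mean $o(1)$. It is bounded below by $\Ll_{N,t}(x,y)-2\mu(y-x)-\mu^2t$. This lower bound converges in law to $t^{1/3}\TW-(y-x+\mu t)^2/t$, and its negative part is uniformly integrable by \eqref{lower}. Since $|X_N|=X_N+2X_N^-$,
\begin{equation}\label{XN}
\limsup_N\E|X_N|\le2(y-x+\mu t)^2/t+2t^{1/3}\,\E[\TW^-].
\end{equation}
Taking $x=0$ shows that $h_{N,t}(y)$ is bounded in $L^1$ for each $y$ and $t$. Next fix $x\ne0$, take $t=|x|^{3/2}$ and $y=-\mu t$, and apply \eqref{XN} to the two starting points $x$ and $0$. Subtracting, we get
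\begin{equation}\label{FL1}
\limsup_N\E|F_N(x)-2\mu x|\le C|x|^{1/2}
\end{equation}
with an absolute constant $C$.

\emph{Step 2: exit points.} Fix $a,t>0$. By \eqref{comp}, if $Z_{N,t}(a)\ge M$ and $N$ is large, then
\[
h_{N,t}(a+1)-h_{N,t}(a)\ge\Ll_{N,t}(M,a+1)-\Ll_{N,t}(M,a).
\]
The left side is tight by Step 1 and does not involve $M$. The right side converges in law to $(2M-2a-1)/t$ plus the difference of two variables, each distributed as $t^{1/3}\TW$. The event $Z_{N,t}(-a)\le-M$ is treated in the same way, using the interval $[-a-1,-a]$. Since exit points are monotone,
\begin{equation}\label{exittight}
\lim_{M\to\infty}\limsup_N\Pp\Bigl(\sup_{|y|\le a}|Z_{N,t}(y)|\ge M\Bigr)=0.
\end{equation}

\emph{Step 3: tightness and invariance.} Outside the event in \eqref{exittight}, for $y,y'\in[-a,a]$,
\[
|h_{N,t}(y)-h_{N,t}(y')|\le\sup_{|x|\le M}|\Ll_{N,t}(x,y)-\Ll_{N,t}(x,y')|.
\]
By \eqref{inv}, $F_N$ is therefore asymptotically equicontinuous in probability on compact sets. So $\iota_Nf^N$ is tight in $C(\R)$, and $\iota_Nf^N-F_N\to0$ locally uniformly in probability. Pass to a subsequence along which the $k$ types converge jointly. Call the limit $F$ and take it independent of $\Ll$.

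For each $M$, the functions $\sup_{|x|\le M}\{F_N(x)+\Ll_{N,t}(x,\cdot)\}$ converge in law, jointly over the types, to $S_M=\sup_{|x|\le M}\{F(x)+\Ll_t(x,\cdot)\}$. By \eqref{exittight}, the probability that $S_M\ne S_{M'}$ somewhere on $[-a,a]$ tends to $0$ as $M\to\infty$, uniformly in $M'>M$. A second use of \eqref{exittight} gives $h_{N,t}\Rightarrow\wt h_t=\sup_x\{F(x)+\Ll_t(x,\cdot)\}$. Hence \eqref{inv} passes to the limit, and $\wt h_t-\wt h_t(0)\deq F$ jointly over the types, for every $t>0$.

\emph{Step 4: slopes.} The function $F$ has stationary increments. By Fatou's lemma, $\E|F(x)-2\mu x|\le C|x|^{1/2}$ and $\wt h_1(0)$ is integrable. The ergodic theorem then gives $F(j)/j\to2\mu$ almost surely as $j\to\pm\infty$ in $\Z$. Furthermore,
\[
\sup_{[0,1]}F\le\wt h_1(0)-\inf_{[0,1]}\Ss(\cdot,0),\qquad
\inf_{[0,1]}F\deq\inf_{[0,1]}\wt h_1-\wt h_1(0)\ge\inf_{[0,1]}\Ss(0,\cdot)-\wt h_1(0).
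\]
So the oscillation of $F$ on a unit interval is integrable. By the Borel--Cantelli lemma, $F(x)/x\to2\mu$ along the reals. Theorem \ref{thm:unique} now identifies every subsequential limit.
\end{proof}

\begin{remark}
Step 2 uses only \eqref{quad}, the bulk limit, and tightness of increments of the profile. In any model that satisfies \eqref{quad}, the exit point assumption of \cite[Theorem 2.3]{BSS23} is therefore a consequence of the other assumptions of that theorem.
\end{remark}

\subsection{Criterion for Skorokhod convergence}\label{sec:J1}
We begin with two consequences of (U).

\begin{lemma}\label{lem:C2}
Under {\rm(U)}, $g$ is twice continuously differentiable in the interior of $K$, with $g=\alpha$, $g'=\beta$ and $g''=-2\chi/\tau^2$. In particular, {\rm(C)} holds.
\end{lemma}

\begin{proof}
Clearly $g=\alpha$ on $K$. Fix an interior direction $\xi$, and let $v=\pm\tau(\xi)n^{-1/3}$. The variable $d(0,0;(\xi+v)n,n)$ can be expressed through $\Ss_n^\xi(0,\pm1)\Rightarrow\TW-1$, and also through $\Ss_n^{\xi+v}(0,0)\Rightarrow\TW$. Comparing the two centerings gives
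\[
n^{2/3}\bigl(g(\xi+v)-g(\xi)-\beta(\xi)v\bigr)\to-\chi(\xi).
\]
The expression in parentheses is concave in $v$, vanishes at $0$, and is negative at points arbitrarily close to $0$ on both sides. So it is monotone on each side of $0$. Consecutive values of $v$ have ratio tending to one, and hence the expansion (C) holds at $\xi$. For a concave function, a second-order expansion implies the corresponding first-order expansion of its one-sided derivatives.
\end{proof}

For the rest of this section we assume (U), together with the existence of the objects under study:
\begin{enumerate}
\item[(E)] For every finite set of slopes in some neighborhood of $\beta(\rho)$, there is a jointly invariant vector with those slopes.
\end{enumerate}
Shrink $K$ so that $c\le-g''\le C$ on $K$ and $g'(K)$ lies in this neighborhood. Let $\xi(m)$ be the inverse function of $g'$. On $g'(K)$ we have $\Lambda'(m)=-\xi(m)$ and $c\le\Lambda''\le C$. Fix compact intervals $K_0$ and $K_1$ such that each set in the chain $\{\rho\}\subset K_0\subset K_1\subset K$ lies in the interior of the next. A superscript $m$ marks objects that belong to a profile with slope $m$.

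\begin{lemma}\label{lem:order}
Consider jointly invariant vectors with distinct slopes in the interior of $g'(K)$. The law of such a vector is determined by its slopes, and $f^{m'}-f^m$ is almost surely nondecreasing when $m<m'$.
\end{lemma}

\begin{proof}
Fix $y<y'$. Put $\nabla h_t^m=h^m(y',t)-h^m(y,t)$ and $\nabla d^m_t=d(z,0;y',t)-d(z,0;y,t)$, where $z=-\xi(m)t$. By Lemma \ref{lem:mean}, $Z^m(y,t)/t$ and $Z^m(y',t)/t$ converge to $-\xi(m)$ in probability. Let invariant profiles with slopes $m_-<m<m_+$ evolve in one environment. By \eqref{comp}, with probability tending to one, both $\nabla h_t^m$ and $\nabla d_t^m$ lie in $[\nabla h_t^{m_-},\nabla h_t^{m_+}]$.

If the two outer profiles are jointly invariant, the law of the pair of endpoints does not depend on $t$. This proves the ordering. In any case, the difference of the endpoints is uniformly integrable and has mean $(m_+-m_-)(y'-y)$, which we may take as small as we like. Hence $\nabla h_t^m-\nabla d_t^m\to0$ in probability. So the joint law of the increments of a jointly invariant vector is the limit of laws that involve only $d$ and the slopes.
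\end{proof}

These laws are consistent, so they define a process $\{f^m(x):x\in\Z\}$ indexed by $m$. Its increments in $x$ are monotone in $m$, with means that are continuous in $m$. It therefore has a version that is ordered and right-continuous in $m$. With this version, define
\[
H_\mu^N=\iota_Nf^{\beta_N(\mu)}.
\]
For $\mu$ in a given compact set, this makes sense once $N$ is large. Where $\beta_N(\mu)\notin g'(K_0)$, we extend $H^N$ so that it is constant on each side.

\begin{theorem}\label{thm:J1}
Let $d$ be a last-passage model that satisfies {\rm(S)}, {\rm(U)} and {\rm(E)}. Then $H^N\Rightarrow G$ in $D(\R,C(\R))$.
\end{theorem}

The proof uses three estimates, which are established in Section \ref{sec:details}. The first localizes exit points.

\begin{proposition}\label{prop:exit}
For $m\in g'(K_0)$, $y\in A$, large $T$, and $T^{2/3}\le w\le T$,
\[
\Pp\bigl(|Z^m(y,T)-y+\xi(m)T|>w\bigr)\le CTw^{-3/2}.
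\]
\end{proposition}

The second counts exit points. Put $\ell_n=\lceil n^{2/3}\rceil$. An \emph{$n$-cell} is a pair of intervals $I=[x_0,x_0+\ell_n)$ and $J=[y_0,y_0+\ell_n)$ in $A$, with $x_0,y_0\in\Z$. Its \emph{direction} is $(y_0-x_0)/n$. Let $\phi$ be a deterministic real function on a finite subset of $I$. Write $\Nn_n(\phi,J)$ for the number of distinct leftmost maximizers of $x\mapsto\phi(x)+d(x,0;y,n)$ as $y$ ranges over $J$. This count is subadditive when $J$ or the domain of $\phi$ is split into pieces. Finite domains suffice also when $A=\R$. Indeed, $d$ is nonincreasing in $x$, so for a right-continuous step function every leftmost maximizer is the left endpoint of a step.

\begin{proposition}\label{prop:count}
There is a constant $C$ such that $\E\,\Nn_n(\phi,J)\le C$ for all large $n$, all $n$-cells with direction in $K_0$, and all $\phi$.
\end{proposition}

The third says that two consecutive differences of profiles are rarely both large where geodesics coalesce.

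\begin{proposition}\label{prop:area}
Take a jointly invariant triple with slopes $m-\ve,m,m+\ve\in g'(K_0)$, and integers $L,T\ge1$. Let $\Delta_-$ and $\Delta_+$ be the increments over $[0,L]$, at time $T$, of $h^m-h^{m-\ve}$ and $h^{m+\ve}-h^m$. Define
\[
E^m=\{Z^m(0;0,T)=Z^m(L;0,T)\}\cap\{Z^m(y;T,2T)\notin[0,L]\text{ for all }y\}.
\]
Then for all $b>0$,
\[
\Pp\bigl(E^m\cap\{\Delta_-\wedge\Delta_+\ge b\}\bigr)\le CLT\ve^3b^{-2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:J1}]
The finite-dimensional distributions converge, by Theorem \ref{thm:fdd} and Lemma \ref{lem:C2}. It remains to bound the Skorokhod modulus of continuity. Fix an integer $a\ge1$, on which constants may depend. Put $L=2\lceil a\tau N^{2/3}\rceil$ and
\[
V(\mu)=\frac{f^{\beta_N(\mu)}(L/2)-f^{\beta_N(\mu)}(-L/2)}{\chi N^{1/3}}.
\]
By the ordering, $\sup_{|x|\le a}|H^N_{\mu'}(x)-H^N_\mu(x)|\le V(\mu')-V(\mu)$ for $\mu<\mu'$. We claim that there are $N_0$ and $\delta_0$ such that, for $N\ge N_0$ and all $\delta=2^{-j}\le\delta_0$,
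\begin{equation}\label{double}
\Pp\Bigl(\exists\,\mu\in\delta\Z\cap(-a,a):\ \bigl(V(\mu)-V(\mu-\delta)\bigr)\wedge\bigl(V(\mu+\delta)-V(\mu)\bigr)\ge\delta^{0.01}\Bigr)\le C\delta^{0.02}.
\end{equation}
To prove this, set
\[
T=\lceil N\delta^{-1.95}\rceil,\qquad R=\delta^{-0.28},\qquad w=RT^{2/3}.
\]
Then $L/T^{2/3}\le C\delta^{1.3}\le1$, and $w/T$ is of order $N^{-1/3}\delta^{0.37}$. The argument involves only finitely many slopes. By joint invariance, we may compute the probability in \eqref{double} from the increments over $[0,L]$ at time $T$. Call an exit point $Z=Z^m(y;s,s+T)$ \emph{regular} if $|Z-y+\xi(m)T|\le C_0w$, where $C_0$ is a large constant.

\emph{Step 1: localization for all slopes at once.} Cover $[\beta_N(-a),\beta_N(a)]$ by at most $C\delta^{-0.37}$ intervals $[m',m'']$ of length $w/T$. For each of them, let $y_\pm=\xi(m')T\pm C_1w$. Apply Proposition \ref{prop:exit}, at the two slopes $m'$ and $m''$, to the four exit points $Z(0;0,T)$, $Z(L;0,T)$ and $Z(y_\pm;T,2T)$. Outside an event of probability at most $C\delta^{-0.37}R^{-3/2}=C\delta^{0.05}$, all of these lie within $w$ of their predicted positions. We work outside that event.

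For $m\in[m',m'']$ we have $Z^{m'}\le Z^m\le Z^{m''}$ and $|\xi(m)-\xi(m')|T\le Cw$. If $C_1$ is large, it follows that $Z^m(y_-;T,2T)<0$ and $Z^m(y_+;T,2T)>L$. So an exit point in $[0,L]$ can come only from some $y\in(y_-,y_+)$. If $C_0$ is then taken large enough, $E^m$ can fail only on one of the events
\begin{align*}
B_1^m&=\{Z^m(0;0,T)\text{ and }Z^m(L;0,T)\text{ are regular and distinct}\},\\
B_2^m&=\{\text{some regular exit point }Z^m(y;T,2T)\text{ lies in }[0,L]\}.
\end{align*}

\emph{Step 2: coalescence.} Let $q=\lfloor T^{2/3}/L\rfloor$, and consider the translates of $B_1^m$ by $0,L,\dots,(q-1)L$. The number of them that occur is at most the number of distinct regular exit points from $[0,qL]$. The pairs formed by such an exit point and its endpoint are covered by $CR$ deterministic $T$-cells with directions in $K_0$. Conditioning on the initial profile and applying Proposition \ref{prop:count} gives $q\Pp(B_1^m)\le CR$. Likewise, the number of translates of $B_2^m$ that occur is at most twice the number of distinct regular exit points lying in $[0,qL]$. Conditioning on the profile at time $T$ gives $q\Pp(B_2^m)\le CR$. Thus
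\[
\Pp(B_1^m\cup B_2^m)\le CRL/T^{2/3}\le C\delta^{1.02}.
\]

\emph{Step 3: the area bound.} Apply Proposition \ref{prop:area} with $m=\beta_N(\mu)$, $\ve=2\delta\chi\tau^{-1}N^{-1/3}$ and $b=\delta^{0.01}\chi N^{1/3}$. The powers of $N$ cancel, and the bound is $C\delta^{3-1.95-0.02}=C\delta^{1.03}$. Sum this and the bound of Step 2 over the at most $2a/\delta$ values of $\mu$, and add the error of Step 1. This proves \eqref{double}.

\emph{Step 4: the modulus of continuity.} Call a dyadic interval $(\mu,\mu+\delta']\subset(-a,a]$ \emph{heavy} if its $dV$-mass is at least $(\delta')^{0.01}$. Sum \eqref{double} over all dyadic scales $\delta'\le\delta$. With probability at least $1-C\delta^{0.02}$, no two adjacent intervals of equal length $\delta'\le\delta$ are both heavy. Since $\E[V(\mu+\delta)-V(\mu)]\le C\delta$, we may also require that the first and last intervals of length $\delta$ are not heavy.

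Take a heavy interval of length $\delta$, and repeatedly discard a half that is not heavy. The total mass discarded is at most $\eta=C\delta^{0.01}$, and at most one point remains. Mark that point if it exists. The marked points and $\pm a$ are at distance at least $\delta$ from each other. Refine them to a partition of $[-a,a)$ into intervals $[s,s')$ with lengths in $[\delta,2\delta]$. Each $(s,s')$ contains no marked point and meets at most three dyadic intervals of length $\delta$. So $V$ oscillates by at most $3\eta$ on $[s,s')$, and so does $H^N$ in the supremum norm over $[-a,a]$.

Since $a$ is arbitrary, this is the required bound on the modulus. The theorem follows from \cite[Corollary 3.7.4 and Theorem 3.7.8]{EK86}.
\end{proof}

\section{Stationary horizon limits in particular models}\label{sec:models}

\subsection{Lattice LPP with i.i.d.\ weights}\label{sec:iid}
Let $\{\omega_p\}_{p\in\Z^2}$ be nonnegative i.i.d.\ weights. For $p\le q$ coordinatewise, let $D(p;q)$ be the largest total weight of an up-right path from $p$ to $q$, with $\omega_p$ omitted. Then
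\[
d(x,s;y,t)=\omega_{(x,s+1)}+D\bigl((x,s+1);(y,t)\bigr)
\]
is a last-passage model with $A=\Z$. The inequality \eqref{quad} holds because the two paths on its right side must meet.

\begin{theorem}\label{thm:curv}
For nonnegative i.i.d.\ weights, {\rm(S)} implies {\rm(C)}.
\end{theorem}

\begin{proof}
By (S), $g(\rho)=\alpha$. Fix $\theta\in\R$, put $v=\theta\tau n^{-1/3}$, and define
\[
\gamma_n(\theta)=\chi^{-1}n^{2/3}\bigl(g(\rho+v)-\alpha-\beta v\bigr)+\theta^2.
\]
It suffices to show that $\limsup_n|\gamma_n(\theta)|\le C$ with $C$ independent of $\theta$. Indeed, for large $|\theta|$ we can then interpolate between consecutive values of $n$, as in Lemma \ref{lem:C2}. This gives (C) with relative error $O(\theta^{-2})$, and $\theta$ is arbitrary.

For the lower bound, superadditivity gives $\gamma_n(\theta)\ge\E\,\Ss_n^\rho(0,\theta)+\theta^2$. By \eqref{lower} and Fatou's lemma, $\liminf_n\gamma_n(\theta)\ge\E[\TW]$. For the upper bound, we cut a long geodesic into pieces on the scale $n$.

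\emph{Step 1: coordinates.} Give the site $p=(i,j)$ the coordinates $t(p)=j/n$ and $x(p)=(i-(\rho+v)j)/(\tau n^{2/3})$. For $p\le q$, let $\Delta x$ and $\Delta t$ be the increments of these coordinates, and set
\[
W(p;q)=\frac{D(p;q)-\alpha n\Delta t-\beta\tau n^{2/3}(\Delta x+\theta\Delta t)}{\chi n^{1/3}}+2\theta\Delta x+\theta^2\Delta t.
\]
The function $W$ is superadditive, and it is additive along geodesics. Since $D$ and $d$ differ by one weight, (S) gives
\begin{equation}\label{Wlim}
W(p;q)+(\Delta x)^2/\Delta t\Rightarrow(\Delta t)^{1/3}\TW,
\end{equation}
uniformly for $(\Delta x,\Delta t)$ in compact subsets of $\R\times(0,\infty)$. The limit does not depend on $\theta$. For fixed $n$ and $q_k=(\lfloor(\rho+v)kn\rfloor,kn)$, we have $W(0;q_k)/k\to\gamma_n(\theta)$ in probability as $k\to\infty$.

\emph{Step 2: one box.} Let $M\ge1$ be an integer. The \emph{box} with index $(i,j)\in\Z^2$ is $[iM,(i+1)M)\times[j,j+1)$, in the coordinates $(x,t)$. A \emph{piece} is a pair $p\le q$ with $\Delta t\le1$ and $|\Delta x|\le M+1$. Its \emph{excess} is $W(p;q)+(\Delta x)^2/5$. Let $\pi_n(\lambda)$ be the supremum, over all boxes, of the probability that some piece starting in the box has excess greater than $\lambda$. We claim that there is an absolute constant $C_*$ such that, for $n\ge n_0(\theta,M)$,
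\begin{equation}\label{pi}
\pi_n(\lambda)\le C(\theta,M)(1+\lambda)^{-3},\qquad\int_0^\infty\sqrt{\pi_n(\lambda)}\,d\lambda\le C_*M.
\end{equation}

Fix integers $a,a',j$. Consider only the pieces with $x(p)\in[a,a+1)$, $x(q)\in[a',a'+1)$ and $t(p)\in[j,j+1)$. The pieces starting in one box fall into at most $CM^2$ such classes. Let $P$ be the probability that some piece in the class has excess greater than $\lambda$. Such a piece has $W(p;q)>\lambda-1-(a'-a)^2/4$, because $(u+1)^2/5\le1+u^2/4$. Let $o$ and $o'$ be sites nearest to $(a,j-1)$ and $(a',j+3)$. By \eqref{Wlim}, there is an absolute constant $C$ such that, for large $n$, each of the events $\{W(o;p)\ge-C\}$ and $\{W(q;o')\ge-C\}$ has probability at least $1/2$.

Order the sites first by row and then by column. The event that $p$ is the last starting point of such a piece depends only on weights after $p$. It is therefore independent of $W(o;p)$. So with probability at least $P/2$, some endpoint $q$ of the class has $W(o;q)>\lambda-1-C-(a'-a)^2/4$. The event that $q$ is the first such endpoint is independent of $W(q;o')$. Hence
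\[
P\le4\,\Pp\bigl(W(o;o')+(a'-a)^2/4>\lambda-1-2C\bigr).
\]
The first bound in \eqref{pi} now follows from \eqref{upper}. By \eqref{Wlim}, we also have $\limsup_n\pi_n(\lambda)\le CM^2\,\Pp(4^{1/3}\TW\ge\lambda-C)$. The second bound follows by dominated convergence.

\emph{Step 3: many boxes.} Take $M=\lceil120C_*\rceil$, fix $n$ for which \eqref{pi} holds, and write $\pi=\pi_n$. Cut a geodesic from $0$ to $q_k$ into pieces. End each piece at the first site where $\Delta t=1$ or $|\Delta x|\ge M$, or at $q_k$. Let $r$ be the number of pieces with $|\Delta x|\ge M$. There are at most $k+1$ other pieces. Let $N_\lambda$ be the number of pieces with excess greater than $\lambda$. Then
\begin{equation}\label{Wsum}
W(0;q_k)\le\int_0^\infty N_\lambda\,d\lambda-rM^2/5.
\end{equation}

Fix $\lambda>0$ and put $\kappa=8\sqrt{\pi(\lambda)}$. Suppose first that $0<\kappa<1$. Call a sequence of box indices $c_1,\dots,c_j$ \emph{realized} if there are sites $p_1\le p_1'\le p_2\le\dots\le p_j'$ such that each $(p_i,p_i')$ is a piece that starts in box $c_i$ and has excess greater than $\lambda$. This has probability at most $\pi(\lambda)^j$. To see this, reveal the relevant weights in the order above, and stop when a first suitable piece from $c_1$ is complete. The remaining pieces use only weights that have not been revealed, so we can iterate.

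Let $c_0=0$, and let $\Xi_\lambda\ge0$ be the supremum of $j-\kappa\sum_{i\le j}|c_i-c_{i-1}|_1$ over realized sequences, the empty one included. Since $\sum_{c\in\Z^2}e^{-\kappa|c|_1}\le9/\kappa^2$,
\[
\E\, e^{\Xi_\lambda}\le\sum_{j\ge0}\bigl(9e\,\pi(\lambda)/\kappa^2\bigr)^j=\sum_{j\ge0}(9e/64)^j<2.
\]
In particular $\E\,\Xi_\lambda\le1$. Consecutive pieces of the geodesic start in boxes whose indices are at $\ell^1$ distance at most $3$. Therefore
\[
N_\lambda\le24\sqrt{\pi(\lambda)}\,(k+1+r)+\Xi_\lambda.
\]
If $\kappa\ge1$ or $\kappa=0$, this holds almost surely with $\Xi_\lambda=0$.

The rectangle between $0$ and $q_k$ meets $O(k^2)$ boxes. By \eqref{pi}, with probability $1-O(k^{-1/4})$ we have $N_\lambda=0$ for all $\lambda\ge k^{3/4}$. On that event, \eqref{Wsum} gives
\[
W(0;q_k)\le24C_*M(k+1+r)-rM^2/5+\int_0^{k^{3/4}}\Xi_\lambda\,d\lambda.
\]
By the choice of $M$, the terms containing $r$ have a nonpositive sum. The integral has mean at most $k^{3/4}$. Dividing by $k$ and letting $k\to\infty$ gives $\gamma_n(\theta)\le24C_*M$, which is an absolute constant.
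\end{proof}

Under (S), the weights are nondegenerate. The bound \eqref{upper} for one value of $n$ shows that they have moments of all orders below $3$. For such weights, \cite{GRS17,JR20} construct generalized Busemann functions $B^{\xi\pm}$ for all directions $\xi$. We orient their geodesics to the southwest and restrict the functions to the horizontal axis. Any finitely many of them then form a jointly invariant vector, whose slopes are the one-sided derivatives $g'(\xi\pm)$. The suprema defining $h$ are attained because these slopes exceed $\E\,\omega_0$.

\begin{theorem}\label{thm:iid}
Consider LPP with nonnegative i.i.d.\ weights, and assume {\rm(S)}. Then the conclusion of Theorem \ref{thm:fdd} holds. In particular, with $\xi_N(\mu)=\rho-\mu\tau N^{-1/3}$, for $\mu_1<\dots<\mu_k$ and any choice of signs,
\[
\bigl(\iota_NB^{\xi_N(\mu_1)\pm},\dots,\iota_NB^{\xi_N(\mu_k)\pm}\bigr)\Rightarrow(G_{\mu_1},\dots,G_{\mu_k}).
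\]
If {\rm(U)} also holds, then $H^N\Rightarrow G$ in $D(\R,C(\R))$, where $H^N$ is the scaled Busemann process, taken right-continuous in its slope.
\end{theorem}

\begin{proof}
Theorem \ref{thm:curv} gives (C). By concavity, $g'(\xi_N(\mu)\pm)=\beta_N(\mu)+o(N^{-1/3})$, so Theorem \ref{thm:fdd} applies. Under (U), Lemma \ref{lem:C2} shows that $g'$ takes every value near $\beta$. The Busemann functions thus provide (E), and Theorem \ref{thm:J1} applies.
\end{proof}

Theorems \ref{thm:curv} and \ref{thm:iid} together give Theorem \ref{thm:intro1}.

\subsection{Solvable models}
Exponential and geometric LPP are special cases of Section \ref{sec:iid}. Three further models fit our framework.
\begin{enumerate}
\item In \emph{Poisson LPP}, $A=\R$, and $d(x,s;y,t)$ is the largest number of points of a rate one planar Poisson process on an up-right path in $(x,y]\times(s,t]$.
\item In the \emph{Poisson lines model}, $A=\R$ and
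\[
d(x,s;y,t)=\max\Bigl\{\sum_{i=s+1}^t\bigl(P_i(x_i)-P_i(x_{i-1})\bigr):x=x_s\le x_{s+1}\le\dots\le x_t=y\Bigr\},
\]
where the $P_i$ are independent rate one Poisson counting processes.
\item The \emph{SJ model}, in its last-passage form, has $A=\Z$ and the same formula, where the $P_i$ are now independent random walks with Bernoulli$(p)$ steps.
\end{enumerate}

\begin{theorem}\label{thm:solv}
Consider exponential, geometric or Poisson LPP or the Poisson lines model, with any $\rho>0$, or the SJ model with $\rho>p/(1-p)$. Use the scaling constants for which the model converges to the Airy sheet. Then $H^N\Rightarrow G$ in $D(\R,C(\R))$.
\end{theorem}

\begin{proof}
Properties \ref{M1}--\ref{M3} follow from the definitions and the crossing of paths. Hypothesis (S) is proved in \cite{DV21}. Dauvergne, Nica and Vir\'ag \cite{DNV23} prove locally uniform convergence to the parabolic Airy line ensemble for all of these models. They allow the direction to vary with $n$, and their scaling constants are explicit continuous functions of the direction. (For Poisson LPP, all directions are equivalent by scaling.) The top line of the ensemble gives the limit of $\Ss_n^{\xi_n}(0,\cdot)$. Rotating the environment by $180$ degrees gives the limit of $\Ss_n^{\xi_n}(\cdot,0)$. So (U) holds.

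Jointly invariant vectors with prescribed slopes are given in \cite[Section 3 and Appendix B]{BSS23}. Their marginals are random walks or Poisson processes. Their slopes exceed the mean weight per unit length of a horizontal line, so leftmost maximizers exist. Hence (E) holds, and Theorem \ref{thm:J1} applies.
\end{proof}

Brownian LPP has signed weights and lies outside our framework. Its scaled Busemann process already has the law of the SH on the half-line where $\beta_N(\mu)>0$; see \cite{SS23} and \cite[Section 3.6]{BSS23}. This completes the proof of Theorem \ref{thm:intro2}.

\section{Details of the exit point, area and coalescence bounds}\label{sec:details}
Throughout this section we assume (U) and (E), and use the notation of Section \ref{sec:J1}.

\subsection{Exit points}
Write $\bar h^m(y,t)=h^m(y,t)-my-t\Lambda(m)$, which has mean zero by \eqref{mean}. We first show that, uniformly for $m\in g'(K_1)$,
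\begin{equation}\label{L1}
\E|\bar h^m(y,t)|\le C\bigl(1+t^{1/3}+|y-\xi(m)t|^{1/2}\bigr),\qquad y\in A,\ t\ge0.
\end{equation}
By Lemma \ref{lem:C2}, $\bar h^m(y,t)\ge\wh d_{\xi(m)}(0,0;y,t)$. For large $t$ and $|y-\xi(m)t|\le2t^{2/3}$, the bound \eqref{lower} therefore gives $\E|\bar h^m(y,t)|=2\E[\bar h^m(y,t)^-]\le Ct^{1/3}$. Apply this at two points a large distance $|x|$ apart, with $t=\lceil|x|^{3/2}\rceil$. By invariance, $\E|f^m(x)-mx|\le C|x|^{1/2}$. Increments of $h^m$ over bounded space or time intervals are nonnegative and have bounded means. Adding these estimates proves \eqref{L1}.

\begin{proof}[Proof of Proposition \ref{prop:exit}]
We perturb the slope, following \cite{CG06,BCS06}. By translation and rounding, it suffices to bound $\Pp(|Z|\ge w)$ for integer $w$, where $Z=Z^m(y,T)$ and $y=\lfloor\xi(m)T\rfloor$. Put $\ve=c_0w/T$ with a small constant $c_0$, and take a jointly invariant pair with slopes $m$ and $m+\ve$. If $Z\ge w$, the ordering gives
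\[
h^{m+\ve}(y,T)-h^m(y,T)\ge f^{m+\ve}(Z)-f^m(Z)\ge f^{m+\ve}(w)-f^m(w).
\]
The right side has mean $\ve w$. The left side has mean $\ve y+T(\Lambda(m+\ve)-\Lambda(m))\le\ve+CT\ve^2\le\ve w/2$. By \eqref{L1}, each side is within $Cw^{1/2}$ of its mean in $L^1$. Markov's inequality gives
\[
\Pp(Z\ge w)\le Cw^{1/2}/(\ve w)\le CTw^{-3/2}.
\]
For the event $Z\le-w$, use the slope $m-\ve$ and the point $-w$.
\end{proof}

\subsection{The area bound}

\begin{proof}[Proof of Proposition \ref{prop:area}]
Put $u=h^m-h^{m-\ve}$ and $v=h^{m+\ve}-h^m$. At each time, both are nondecreasing in space. If $z=Z^m(y;s,t)$, then $h^m(y,t)-h^m(z,s)=d(z,s;y,t)$. The corresponding increments of $h^{m\pm\ve}$ are at least this large. Therefore
\begin{equation}\label{uv}
u(z,s)\ge u(y,t)\qquad\text{and}\qquad v(z,s)\le v(y,t).
\end{equation}
It follows that the planar sets
\[
\Omega_t=\{(a_1,a_2)\in\R^2:\ u(x,t)>a_1\text{ and }v(x,t)<a_2\text{ for some }x\in A\}
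\]
decrease as $t$ increases.

For $i\in\Z$ and odd $j\ge1$, write $x=iL$, $x'=x+L$ and $t=jT$, and define the open rectangle
\[
Q_{ij}=\bigl(u(x,t),u(x',t)\bigr)\times\bigl(v(x,t),v(x',t)\bigr).
\]
Let $E_{ij}$ be the event $E^m\cap\{\Delta_-\wedge\Delta_+\ge b\}$, translated by $(x,t-T)$. On $E_{ij}$ the rectangle has area at least $b^2$. We claim that on this event also
\begin{equation}\label{layer}
Q_{ij}\subset\Omega_{t-T}\setminus\Omega_{t+T}.
\end{equation}
First, $x$ and $x'$ have a common exit point $z$ at time $t-T$. By \eqref{uv}, $u(z,t-T)\ge u(x',t)$ and $v(z,t-T)\le v(x,t)$. So $Q_{ij}\subset\Omega_{t-T}$. Next, suppose that some $(a_1,a_2)\in Q_{ij}$ belongs to $\Omega_{t+T}$, with witness $y$. Let $z=Z^m(y;t,t+T)$. By \eqref{uv}, $u(z,t)>a_1>u(x,t)$ and $v(z,t)<a_2<v(x',t)$. Monotonicity forces $x<z<x'$, which $E_{ij}$ excludes. This proves \eqref{layer}.

Rectangles with the same $j$ are disjoint by monotonicity. By \eqref{layer}, all the rectangles $Q_{ij}$ for which $E_{ij}$ occurs are therefore pairwise disjoint.

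The mean of $(u,v)$ is a linear map $\Phi$ of $(x,t)$. By \eqref{mean},
\[
\det\Phi=\ve\bigl(\Lambda(m+\ve)-2\Lambda(m)+\Lambda(m-\ve)\bigr)\in(0,C\ve^3].
\]
Keep all other parameters fixed, and consider the $k^2$ pairs with $0\le i<k$ and odd $j<2k$. Call a pair \emph{typical} if $|(u,v)-\Phi|\le k^{3/4}$ at both $(x,t)$ and $(x',t)$. By \eqref{L1}, each pair is typical with probability $1-O(k^{-1/4})$. The rectangle of a typical pair lies within distance $O(k^{3/4})$ of the parallelogram $\Phi([0,kL]\times[0,2kT])$. That neighborhood has area $2k^2LT\det\Phi+o(k^2)$. Adding the areas of the disjoint rectangles inside it and taking expectations,
\[
b^2k^2\bigl(\Pp(E_{01})-o(1)\bigr)\le2k^2LT\det\Phi+o(k^2).
\]
Let $k\to\infty$.
\end{proof}

\subsection{The number of exit points}
We prove Proposition \ref{prop:count} by cutting the time interval in half. Two lemmas control where geodesics cross the middle line. The first says that they rarely cross far from the expected place.

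\begin{lemma}\label{lem:far}
There is $c_1>0$ such that, for $\xi\in K_1$, large $n$, and $n^{2/3}\le w\le c_1n$,
\[
\Pp\Bigl(\sup_{|y-\xi n|\ge w}\wh d_\xi(0,0;y,n)\ge-c_1w^2/n\Bigr)\le C(n^{2/3}/w)^5.
\]
The same bound holds with $\wh d_\xi(-y,0;0,n)$ in place of $\wh d_\xi(0,0;y,n)$.
\end{lemma}

\begin{proof}
We treat the first function on the side $y\ge\xi n+w$. The other three cases follow in the same way, after reversing the direction of the shifts or exchanging the roles of the two endpoints. We may take $w$ to be an integer. Put $r=w/n^{2/3}$, $y_k=\lfloor\xi n\rfloor+kw$, and
\[
\Gamma(y)=ng(y/n)-ng(\xi)-g'(\xi)(y-\xi n).
\]
If $c_1$ is small, then $[y_1/n,y_2/n]\subset K$. So $\Gamma$ decreases on $[y_1,y_2]$, and both $\Gamma(y_1)$ and $\Gamma(y_2)-\Gamma(y_1)$ are at most $-b$, where $b=cw^2/n$. For $k\ge1$ and $y\in[y_1,y_2]$, set
\[
e_k(y)=d\bigl((k-1)w,0;(k-1)w+y,n\bigr)-ng(y/n),\qquad\eta_k=\sup_{y\in[y_1,y_2]}e_k(y)^++e_k(y_1)^-.
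\]
The sequence $(\eta_k)$ is stationary. Cover $[y_1,y_2]$ by $Cr$ intervals of length $n^{2/3}$. Proposition \ref{prop:mom}, applied in the direction of each interval, gives $\Pp(\eta_1>sn^{1/3})\le Crs^{-3}$.

For $y\in[y_1,y_2]$ we have $\wh d_\xi(0,0;y,n)\le\Gamma(y)+\eta_1$. By \eqref{quad}, we also have
\[
\wh d_\xi(0,0;(k-1)w+y,n)-\wh d_\xi(0,0;y_k,n)\le\Gamma(y)-\Gamma(y_1)+\eta_k.
\]
By induction, $\wh d_\xi(0,0;\cdot,n)\le\eta_1+\dots+\eta_k-kb$ on $[y_k,y_{k+1}]$. So if the supremum over $y\ge y_1$ exceeds $-b/2$, then some average $k^{-1}(\eta_1+\dots+\eta_k)$ exceeds $b/2$. By the maximal ergodic inequality, this has probability at most
\[
\frac4b\,\E(\eta_1-b/4)^+\le Cr(n^{1/3}/b)^3\le Cr^{-5}.\qedhere
\]
\end{proof}

We now fix notation for the two halves. Let $n_1=\lfloor n/2\rfloor$, $n_2=n-n_1$ and $\ell=\ell_{n_1}$. Take $I=[x_0,x_0+\ell)$ and $J=[y_0,y_0+\ell)$, where $x_0,y_0\in\Z$ and $\xi=(y_0-x_0)/n\in K_1$. Put
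\begin{gather*}
z_0=\lfloor x_0+\xi n_1\rfloor,\qquad I_j=[z_0+j\ell,z_0+(j+1)\ell),\\
D_1(x,z)=\wh d_\xi(x,0;z,n_1),\qquad D_2(z,y)=\wh d_\xi(z,n_1;y,n).
\end{gather*}
The functions $D_1$ and $D_2$ are independent. Given an integer $M$, call $z$ a \emph{record} if it maximizes $D_1(x_0,\cdot)+D_2(\cdot,y_0)$ over $[z,z_0+(M+2)\ell]$. The second lemma says that the lower half alone does not predict the position of a record.

\begin{lemma}\label{lem:rec}
For each $M$ and $\ve>0$ there is $\lambda>0$ such that the following holds for all large $n$ and all such $I$ and $J$. There is an event $\mathcal G$, determined by $D_1$, with $\Pp(\mathcal G)\ge1-\ve$. On $\mathcal G$, every subinterval of $\bigcup_{|j|\le M}I_j$ of length at most $\lambda\ell$ contains a record with conditional probability at most $\ve$, given $D_1$.
\end{lemma}

\begin{proof}
If not, the statement fails along a sequence with $n\to\infty$ and $\lambda\to0$, along which we may assume that $\xi$ converges. By (U), the independent functions
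\[
U_n(r)=n^{-1/3}D_1(x_0,z_0+r\ell),\qquad U_n'(r)=n^{-1/3}D_2(z_0+r\ell,y_0)
\]
converge in law on $[-M,M+2]$ to rescaled parabolic Airy processes $U$ and $U'$. Realize both limits almost surely, on the two factors of a product space.

Davis \cite{Dav83} proved that a standard Brownian motion $B$ almost surely satisfies
\[
\sup_r\liminf_{s\downarrow0}s^{-1/2}\bigl(B(r+s)-B(r)\bigr)=1.
\]
Apply this to $-B$ and use absolute continuity. Almost surely, for every $r\in[-M,M+1]$, there is a sequence $s_i\downarrow0$ along which $s_i^{-1/2}(U(r+s_i)-U(r))$ is bounded below. Fix such a realization of the first factor. For any fixed $r$, Blumenthal's zero-one law and absolute continuity give $\limsup_is_i^{-1/2}(U'(r+s_i)-U'(r))=\infty$ almost surely. So a fixed $r$ maximizes $U+U'$ over $[r,M+2]$ with conditional probability zero.

Suppose that, for this realization, some intervals with lengths tending to zero contain a record of $U_n+U_n'$ with conditional probabilities bounded away from zero. Along a subsequence, the intervals converge to a point $r$. With positive conditional probability, infinitely many of them contain a record. By uniform convergence, $r$ then maximizes $U+U'$ over $[r,M+2]$, which we have just ruled out. Thus the largest conditional probability in the lemma tends to zero almost surely. This contradicts the choice of the sequence.
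\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
The number of exit points can be bounded using either half of the environment. When one half is atypical, we use the other half, which is independent of it.

Let $K^{(n)}$ be the set of directions within $n^{-1/40}$ of $K_0$. Let $a_n$ be the supremum of $\E\,\Nn_n(\phi,J)$ over all $n$-cells with direction in $K^{(n)}$ and all $\phi$. We will show that $a_n<\infty$ for large $n$, and that
\begin{equation}\label{rec}
a_n\le\tfrac12a+C,\qquad\text{where }a=a_{n_1}\vee a_{n_2}.
\end{equation}
The proposition then follows by induction.

\emph{Step 1: a crude bound.} For cells with direction in $K_1$, we claim that
\begin{equation}\label{crude}
\|\Nn_n(\phi,J)\|_2\le Cn^{2/3}.
\end{equation}
If $A=\Z$, the count is at most $\ell_n$. Suppose that $A=\R$. If $x<x'$ are the leftmost maximizers for $y<y'$, then \eqref{quad} is strict. By \ref{M3}, its two sides then differ by at least $1$. This difference is a nonnegative additive function of the rectangle $[x,x']\times[y,y']$. Hence $\Nn_n(\phi,J)-1$ is at most its value on the whole cell. That value is a signed sum of four variables $\wh d_\xi$, where $\xi$ is the direction of the cell. By Proposition \ref{prop:mom}, it has $L^2$ norm at most $Cn^{1/3}$. This proves \eqref{crude}.

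\emph{Step 2: two ways to count.} Since $\ell_n\le2\ell$, an $n$-cell splits into at most four pairs $(I,J)$ of the form fixed above. The splitting changes the direction by $O(n^{-1/3})$. Fix one such pair, and write $\Nn=\Nn_n(\phi,J)$.

Let $\psi(z)=\max_x\{\phi(x)+d(x,0;z,n_1)\}$, and let $X(z)$ be the leftmost maximizer. Let $Y(y)$ be the leftmost maximizer of $z\mapsto\psi(z)+d(z,n_1;y,n)$. By \ref{M1} and the monotonicity of $X$, the leftmost maximizer for $y$ over the whole time interval is $X(Y(y))$. Let $\Nn_j$ be the number of values of $X(Y(y))$, as $y$ ranges over the points of $J$ with $Y(y)\in I_j$. Then $\Nn\le\sum_j\Nn_j$, and
\[
\Nn_j\le\Nn_j^1\wedge\Nn_j^2,\qquad\text{where }\Nn_j^1=\#X(I_j)\text{ and }\Nn_j^2=\#\bigl(Y(J)\cap I_j\bigr).
\]
For $|j|\le n^{0.3}$, the pairs $(I,I_j)$ and $(I_j,J)$ lie in an $n_1$-cell and an $n_2$-cell. Their directions differ from the original direction by $O(n^{-1/30})$. For large $n$ they belong to $K^{(n_1)}$ and $K^{(n_2)}$, because $n^{-1/40}+Cn^{-1/30}\le n_2^{-1/40}$. Both $\Nn_j^1$ and $\psi$ are determined by $D_1$. For these $j$ we therefore have
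\begin{equation}\label{two}
\E[\Nn_j\mid D_2]\le\E\,\Nn_j^1\le a,\qquad\E[\Nn_j\mid D_1]\le\E[\Nn_j^2\mid D_1]\le a.
\end{equation}
We also note that if $z=Y(y)$ and $x=X(z)$, then
\begin{equation}\label{mid}
z\text{ maximizes }D_1(x,\cdot)+D_2(\cdot,y).
\end{equation}

\emph{Step 3: distant midpoints.} Define
\begin{align*}
F_r^1&=\{D_1(x,z)\ge D_1(x,z_0)\text{ for some }x\in I\text{ and some }z\text{ with }|z-z_0|\ge r\ell\},\\
F_r^2&=\{D_2(z,y)\ge D_2(z_0,y)\text{ for some }y\in J\text{ and some }z\text{ with }|z-z_0|\ge r\ell\}.
\end{align*}
By \eqref{quad}, these inequalities persist if we replace $x$ and $y$ by the right endpoints of $I$ and $J$ when $z>z_0$, and by the left endpoints when $z<z_0$. Lemma \ref{lem:far} bounds the value at $z$ from above, and \eqref{lower} bounds the value at $z_0$ from below. This gives
\[
\Pp(F_r^1)+\Pp(F_r^2)\le Cr^{-5}+Cr^{-8}\le Cr^{-5},\qquad1\le r\le n^{0.3}.
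\]
By \eqref{mid}, $\Nn_j=0$ outside $F_{|j|-1}^1\cup F_{|j|-1}^2$. The event $F_r^i$ is determined by $D_i$. So for $M\ge2$, \eqref{two} gives
\[
\sum_{M<|j|\le n^{0.3}}\E\,\Nn_j\le CM^{-4}a.
\]
The event that $Y(J)$ meets some $I_j$ with $|j|>n^{0.3}$ has probability at most $Cn^{-3/2}$. By \eqref{crude} and the Cauchy--Schwarz inequality, it contributes at most $Cn^{2/3-3/4}\le C$ to $\E\,\Nn$.

\emph{Step 4: nearby midpoints.} Let $|j|\le M$, and take $\lambda$ and $\mathcal G$ from Lemma \ref{lem:rec}. By \eqref{two}, $\E[\Nn_j\ind_{\mathcal G^c}]\le\ve a$.

The level sets of $X$ divide $I_j$ into $\Nn_j^1$ intervals, which are determined by $D_1$. The number $\Nn_j$ counts those that meet $Y(J)$. Every point of $Y(J)\cap I_j$ is a record. This follows from \eqref{mid}, because by \eqref{quad} the increments of $D_1(x_0,\cdot)+D_2(\cdot,y_0)$ are at most those of $D_1(x,\cdot)+D_2(\cdot,y)$. At most $1/\lambda$ of the level sets are longer than $\lambda\ell$. On $\mathcal G$, each of the others contains a record with conditional probability at most $\ve$. Hence
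\[
\E[\Nn_j\ind_{\mathcal G}]\le1/\lambda+\ve\,\E\,\Nn_j^1\le1/\lambda+\ve a.
\]

Adding all contributions,
\[
a_n\le4\bigl[(2M+1)(1/\lambda+2\ve a)+CM^{-4}a+C\bigr].
\]
Choose first $M$ large and then $\ve$ small. This gives \eqref{rec}.
\end{proof}

\appendix
\section{Moment bounds from tightness}\label{sec:moments}
Here we prove Proposition \ref{prop:mom}. We use only the following consequence of its hypotheses. For each $M$ there is $n_0$ such that the family
\begin{equation}\label{tight}
\bigl\{n^{-1/3}\,\wh d_\xi(0,0;y,n):\ \xi\in K,\ n\ge n_0,\ |y-\xi n|\le Mn^{2/3}\bigr\}\quad\text{is tight.}
\end{equation}

\begin{proof}[Proof of \eqref{lower}]
Let $b_n$ be the supremum of $n^{-1/3}\|\wh d_\xi(0,0;y,n)^-\|_4$ over the $\xi$ and $y$ in \eqref{tight}. It is finite because $d\ge0$. Let $n_1=\lfloor n/2\rfloor$, $n_2=n-n_1$ and $b=b_{n_1}\vee b_{n_2}$. Split the passage at the point $(\lfloor yn_1/n\rfloor,n_1)$. For large $n$, the two halves have transversal displacements at most $Mn_1^{2/3}$ and $Mn_2^{2/3}$.

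Let $X_1$ and $X_2$ be the negative parts of $\wh d_\xi$ over the two halves, each divided by $n^{1/3}$. They are independent, and $n^{-1/3}\wh d_\xi(0,0;y,n)^-\le X_1+X_2$. Expanding the fourth power gives
\[
\E(X_1+X_2)^4\le\frac{n_1^{4/3}+n_2^{4/3}}{n^{4/3}}\,b^4+14\max_i\|X_i\|_3^4.
\]
The coefficient of $b^4$ tends to $2^{-1/3}<0.8$. Given $\ve>0$, use \eqref{tight} to choose $s$ such that $\Pp(X_i>s)\le\ve$. By H\"older's inequality, $\|X_i\|_3\le s+\ve^{1/12}b$. For small $\ve$ and all large $n$, we obtain $b_n^4\le0.9\,b^4+C$. Hence $(b_n)$ is bounded.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
A large value in any one of $k$ independent time slabs would be visible on the scale $kn$. Let $P$ be the probability in \eqref{upper}. For $k\le i<2k$, let $B_i$ be the translate of that event by $(\lfloor\xi in\rfloor,in)$. These events are independent. On $B_i$, choose endpoints $p_i$ and $q_i$ with $\wh d_\xi(p_i;q_i)>sn^{1/3}$, as functions of the $i$th slab. By \ref{M3}, they can be chosen from a fixed countable set.

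Let $o=(0,0)$ and $o'=(\lfloor3\xi kn\rfloor,3kn)$. By \eqref{tight}, there is a constant $s_0$, independent of $k$, $n$ and $\xi$, with two properties. First,
\[
\Pp\bigl(\wh d_\xi(o;o')>s_0(kn)^{1/3}\bigr)<1/8.
\]
Second, on $B_i$ and given the $i$th slab, both $\wh d_\xi(o;p_i)$ and $\wh d_\xi(q_i;o')$ are at least $-s_0(kn)^{1/3}$ with conditional probability at least $1/2$. Let $B_i'\subset B_i$ be the event that this happens. Then $P/2\le\Pp(B_i')\le P$, and $\Pp(B_i'\cap B_j')\le P^2$ for $i\ne j$.

We may assume that $s\ge3s_0$ and $P>0$. Take $k=\lfloor(s/(3s_0))^3\rfloor$. By superadditivity, each $B_i'$ implies that $\wh d_\xi(o;o')>s_0(kn)^{1/3}$. The second moment method gives
\[
\frac18>\Pp\Bigl(\bigcup_iB_i'\Bigr)\ge\frac{(kP/2)^2}{kP+k^2P^2}=\frac{kP}{4(1+kP)}.
\]
Hence $P<1/k\le Cs^{-3}$.
\end{proof}

\end{document}
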